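\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{The upper threshold bias of small subgraph Avoider-Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ Avoider-Enforcer $H$-game two players take turns claiming edges of $K_n$, Avoider exactly one and Enforcer exactly $b$, and Avoider loses if her edges contain a copy of $H$. The game is not monotone in $b$, so it has a lower and an upper threshold bias. Hefetz, Krivelevich, Stojakovi\'c, and Szab\'o conjectured that for connected $H$ these have different orders of magnitude, which has been verified for trees and unicyclic graphs. We show that the upper threshold exceeds the random graph threshold $n^{1/m(H)}$ by a polynomial factor if, and only if, the densest subgraphs of $H$ have a common edge. This proves the conjecture for all such graphs, including all strictly balanced ones. For a class containing all complete graphs we also determine the upper threshold, up to a constant factor for infinitely many $n$ and up to a polylogarithmic factor for almost all $n$. The proof builds on Nenadov's method of controlling overlapping copies in Waiter-Client games.
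\end{abstract}

\section{Introduction}

Let $H$ be a fixed graph with at least two edges and no isolated vertices. The (strict) $(1:b)$ \emph{Avoider-Enforcer $H$-game} is played on the edges of $K_n$. In each round Avoider claims exactly one free edge, and then Enforcer claims exactly $b$ free edges, or all of them if fewer remain. Enforcer wins if Avoider's final graph contains a copy of $H$. Increasing $b$ can help either player, so Hefetz, Krivelevich, and Szab\'o \cite{HKS} introduced two thresholds. The \emph{lower threshold} $f^-_H(n)$ is the largest integer such that Enforcer wins for every $b \le f_H^-(n)$, and the \emph{upper threshold} $f^+_H(n)$ is the largest $b$ for which he wins.

Avoider ends with a graph of density about $1/b$. By a theorem of Bollob\'as \cite{Bol}, a random graph of this density is likely to contain $H$ if $b \ll n^{1/m(H)}$ and unlikely to if $b \gg n^{1/m(H)}$, where
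$$
m(H) = \max\left\{ \frac{e(J)}{v(J)} \colon J \subseteq H,\ e(J) \ge 1 \right\}.
$$
We call the subgraphs which attain the maximum \emph{densest}. Improving on \cite{BB}, Bednarska-Bzd\k{e}ga, Ben-Eliezer, Gishboliner, and Tran showed that the lower threshold never exceeds this prediction.

\begin{theorem}[\cite{BBGT}] \label{thm:lower}
For every graph $H$ with $e(H) \ge 2$ we have $f_H^-(n) = O(n^{1/m(H)})$.
\end{theorem}

The upper threshold is affected by the last round. Let $r(n,b) \in \{1, \ldots, b+1\}$ be congruent to $\binom n2$ modulo $b+1$. This is the number of edges from which Avoider makes her final choice. If it is small, she may be forced to complete a copy of $H$ even though a random graph of the same density has none. Hefetz, Krivelevich, Stojakovi\'c, and Szab\'o proposed the following, now known as the \emph{separation conjecture}.

\begin{conjecture}[\cite{HKSS}] \label{conj:sep}
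For every connected graph $H$ with $e(H) \ge 2$ we have $f_H^-(n) = o(f_H^+(n))$.
\end{conjecture}

The conjecture was verified for the path with two edges in \cite{HKSS}, for stars by Grzesik et al.\ \cite{stars}, and for all trees and unicyclic graphs in \cite{BBGT}. These are the connected graphs with $m(H) \le 1$. To our knowledge, no published result gives Enforcer a win with $b \gg n^{1/m(H)}$ for any graph with $m(H) > 1$, not even for $K_4$. We determine exactly when such a win is possible.

\begin{theorem} \label{thm:dichotomy}
Let $H$ be a graph with $e(H) \ge 2$.
\begin{enumerate}[(i)]
\item If the densest subgraphs of $H$ have a common edge, then there exists $\eps > 0$ such that $f_H^+(n) \ge n^{1/m(H) + \eps}$ for all sufficiently large $n$.
\item Otherwise, $f_H^+(n) = O(n^{1/m(H)})$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:lower}, part (i) proves Conjecture \ref{conj:sep}, with a polynomial gap, for every graph whose densest subgraphs have a common edge. This includes all strictly balanced graphs, whose only densest subgraph is the graph itself. For the graphs in (ii) we prove only the stated bound. For symmetric graphs we also find the exponent.

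\begin{theorem} \label{thm:order}
Suppose that $m(H - e) = 1/\alpha < m(H)$ for every edge $e$ of $H$. Then $f_H^+(n) = O(n^\alpha)$. Moreover, $f_H^+(n) = \Omega(n^{\alpha})$ for infinitely many $n$, and $f_H^+(n) = \Omega(n^\alpha / \log^5 n)$ for all $n$ in a set of density one.
\end{theorem}

The assumption holds for cycles, complete bipartite graphs and complete graphs. For $K_h$ we have $\alpha = \frac{2h}{(h+1)(h-2)}$, whereas $1/m(K_h) = \frac{2}{h-1}$. For cycles the statement about infinitely many $n$ was proved in \cite{BBGT}, but the last statement appears to be new even for the triangle.

Both theorems come from a description of the winner in terms of $r(n,b)$. Set
$$
T(n,b) = \min \left\{ n^{v(J)} / b^{e(J) - 1} \colon J \subseteq H,\ e(J) \ge 1 \right\}.
$$

\begin{theorem} \label{thm:winner}
Suppose that the densest subgraphs of $H$ have a common edge. There exist $\eps, \gamma, C > 0$ such that for sufficiently large $n$ and $n^{1/m(H)} \le b \le n^{1/m(H) + \eps}$, Enforcer wins if $r(n,b) \le \gamma T(n,b)$, and Avoider wins if $r(n,b) \ge C T(n,b)$. For $H$ as in Theorem \ref{thm:order}, this holds whenever $n^{1/m(H)} \le b \le \gamma n^{\alpha}$.
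\end{theorem}

Avoider's side of all three theorems follows from a potential argument of Bednarska-Bzd\k{e}ga \cite{BB}. Our contribution is Enforcer's strategy. Its starting point is Nenadov's solution of the Waiter-Client $H$-game \cite{Nen}, where partial copies of $H$ are kept well distributed through upper bounds on the number of their overlaps and of their subgraphs. Waiter can offer a few edges and save the rest for later, which allows him to build $H$ one edge at a time. Enforcer cannot do this. Every free edge is on offer, and a single useless one lets Avoider pass. Divisibility can force him to leave such an edge in every round, as happens in the mis\`ere box game \cite{FKN}. Much of our work goes into overcoming this.

\section{Proof of Theorems \ref{thm:dichotomy}--\ref{thm:winner}}

From now on, subgraphs have at least one edge and no isolated vertices, and we identify them with their edge sets. We write $k = e(H)$, $r = r(n,b)$, and $x_J = n^{v(J)} / b^{e(J)}$ for $J \subseteq H$.

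A \emph{threat} is a free edge which would complete a copy of $H$ in Avoider's graph. As observed in \cite{BBGT}, Enforcer wins once there are $r$ threats. Indeed, on his turn the number of free edges is congruent to $r - 1$ modulo $b+1$, so he can leave $r$ fixed threats unclaimed until Avoider takes one. The following theorem, proved in Section \ref{sec:strategy}, supplies the threats.

\begin{theorem} \label{thm:threats}
Let $H$ be a graph with $e(H) \ge 2$, and let $F \subseteq H$ be such that $H$ contains no other copy of $F$. There exist $C, \gamma > 0$ such that the following holds for sufficiently large $n$ and $b \ge C$. Let $x = \min \{x_J \colon F \subseteq J \subseteq H\}$, and suppose that
\begin{equation} \label{eq:hyp}
bx \ge C x_F / x \qquad \text{and} \qquad x_J \ge C x_F / x \ \text{ for every $J \subseteq H$ with $F \not\subseteq J$}.
\end{equation}
Then Enforcer can ensure that, at some point, Avoider has a copy of $H$ or there are at least $\gamma b x$ threats.
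\end{theorem}

For Avoider we use the argument from \cite{BB}, which we include for completeness.

\begin{lemma} \label{lem:avoider}
Let $\cH$ be a family of subgraphs of $H$ and $\varrho = (1 + b/k)^{-1}$. To each copy of a graph from $\cH$ with no edge of Enforcer and $i$ free edges assign the weight $\varrho^i$. Avoider can ensure that at the beginning of every round the total weight is at most $\sum_{J \in \cH} n^{v(J)} \varrho^{e(J)}$.
\end{lemma}
\begin{proof}
She claims a free edge for which the total weight $d$ of the copies containing it is smallest. This adds $bd/k$ to the total and does not decrease any weight. The next $b$ edges of Enforcer then destroy copies of total weight at least $bd/k$.
\end{proof}

Apply the lemma to a family which contains a densest subgraph of $H - e$ for each edge $e$. If $b \ge C \max_e n^{1/m(H-e)}$ for large $C$, then the total weight stays below $1$. Avoider thus has no copy of any $H-e$ before her last move, and she wins. Hence
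\begin{equation} \label{eq:upper}
f_H^+(n) = O\Bigl(\max_{e \in H} n^{1/m(H-e)}\Bigr),
\end{equation}
which gives Theorem \ref{thm:dichotomy}(ii) and the upper bound in Theorem \ref{thm:order}.

\begin{proof}[Proof of Theorem \ref{thm:winner}]
Let $J$ attain the minimum in $T = T(n,b)$, and suppose that $r \ge 2k^k T$. By Lemma \ref{lem:avoider} with $\cH = \{J\}$, Avoider can begin the last round with total weight at most $k^{k-1} T \varrho \le r\varrho/(2k) \le 1/2$. She then has no copy of $J$, and fewer than $r$ free edges would complete one, so she wins.

We turn to Enforcer. Let $m = m(H)$. The function $m\, v(J) - e(J)$ is non-negative and modular, so the intersection of two densest subgraphs which share an edge is densest. Therefore the intersection $F$ of all densest subgraphs is densest. Any copy of $F$ in $H$ contains $F$, so there is only one. There is $\delta > 0$ such that $v(J) - e(J)/m \ge \delta$ whenever $F \not\subseteq J$. For $n^{1/m} \le b \le n^{1/m + \eps}$ we have $n^{-k\eps} \le x \le x_F \le 1$, and $x_J \ge n^{\delta - k\eps}$ if $F \not\subseteq J$. If $\eps$ is small, then \eqref{eq:hyp} holds and $bx = T$, so Theorem \ref{thm:threats} applies.

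Now let $H$ be as in Theorem \ref{thm:order} and take $F = H$, so that $x_F/x = 1$. If $b \le n^\alpha$, then $x_J \ge n^\alpha/b$ for every proper subgraph $J$. Since $(k-1)/v(H) \le 1/\alpha$, we also have
\begin{equation} \label{eq:bx}
bx = n^{v(H)}/b^{k-1} \ge n^\alpha/b.
\end{equation}
Thus \eqref{eq:hyp} holds for $b \le n^\alpha/C$, and again Theorem \ref{thm:threats} applies.
\end{proof}

It remains to find biases for which $r(n,b)$ is small. The next two lemmas do this by standard methods.

\begin{lemma} \label{lem:vdc}
For every $A > 1$ there is $\eta > 0$ such that, for sufficiently large $Q$ and every integer $N \in [Q^{A - \eta}, Q^{A + \eta}]$, some integer $q \in (Q, 2Q]$ satisfies $1 \le (N \bmod q) \le Q^{1 - \eta}$.
\end{lemma}
\begin{proof}
Let $s = \max\{2, \lfloor A \rfloor\}$, so that $-2 < A - s - 1 < 0$. Choose $\xi > 0$ such that $\lambda = \ell N / Q^{s+1}$ lies in $[Q^{-2 + \xi}, Q^{-\xi}]$ whenever $1 \le \ell \le Q^\xi$ and $N \in [Q^{A-\xi}, Q^{A+\xi}]$. On $[Q, 2Q]$ the $s$-th derivative of $y \mapsto \ell N/y$ has constant sign and is of order $\lambda$. Van der Corput's derivative test \cite[Theorems 5.9, 5.11, 5.13]{Tit} gives
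$$
\Bigl| \sum_{Q < q \le 2Q} e^{2\pi i \ell N/q} \Bigr| = O\left( Q \lambda^{1/(2^s - 2)} + Q^{1 - 2^{2-s}} \lambda^{-1/(2^s - 2)} \right) = O\left(Q^{1 - \xi/(2^s-2)}\right).
$$
By the Erd\H{o}s-Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN}, the fractional parts of the numbers $N/q$ have discrepancy $O(Q^{-\xi} + Q^{-\xi/(2^s-2)} \log Q) = O(Q^{-\xi/2^s})$. For $\eta = \xi/2^{s+1}$, one of them therefore lies in $[Q^{-\eta}/4, Q^{-\eta}/2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(i)]
Here $H$ is not a matching, so $m = m(H) > 1/2$. Let $\eta$ be given by Lemma \ref{lem:vdc} for $A = 2m$, and set $Q = n^{1/m + \xi}$ for a sufficiently small $\xi > 0$. The lemma with $N = \binom n2$ gives $b \in [Q-1, 2Q]$ with $r(n,b) \le Q^{1 - \eta}$. On the other hand, $T(n,b) \ge b (n^{1/m}/b)^k = \Omega(Q n^{-k\xi})$. If $k \xi < \eta/m$, then Enforcer wins by Theorem \ref{thm:winner}.
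\end{proof}

\begin{lemma} \label{lem:typical}
Let $\alpha \in (0,2]$. For all $n$ in a set of density one there is $b = \Theta(n^\alpha/\log^5 n)$ with $r(n,b) \le \log^4 n$.
\end{lemma}
\begin{proof}
Let $X$ be large, choose $n \in (X, 2X]$ uniformly at random, and set $Q = X^\alpha/\log^5 X$ and $I = \lfloor \log^2 X \rfloor$. Let $P$ be $Q$, $X/Q$, $Q/X$ or $X^2/Q$ according as $\alpha$ lies in $(0, \frac12]$, $(\frac12, 1]$, $(1, \frac32]$ or $(\frac32, 2]$. Then $\log^5 X \le P \le \sqrt X/\log^5 X$.

For each prime $\ell \in (P, 2P]$ consider the event that $\ell \mid n - i$ for some $2 \le i \le I$. Up to additive errors $O(I^2/X)$, these events have probability $(I-1)/\ell$ and are pairwise independent. Let $Z$ be the number of them which occur, and $M = \sum_\ell (I-1)/\ell = \Omega(\log X)$. Then $\mathbb E[(Z - M)^2] \le M + O(P^2I^2/X) = M + o(1)$, so $Z > 0$ with probability $1 - o(1)$.

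If $\ell \mid n - i$, then $\binom n2 - \binom i2 = (n-i)(n+i-1)/2$ is divisible by $\ell$, and also by $(n-i)/\ell$ or half of it. Taking complementary divisors as well, we find divisors of orders $P$, $X/P$, $X^2/P$ and $XP$. One of these is of order $Q$, and we let it be $b+1$. Then $r(n,b) = \binom i2 \le \log^4 n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Theorem \ref{thm:threats} and \eqref{eq:bx}, Enforcer wins if $C \le b \le n^\alpha/C$ and $r(n,b) \le \gamma n^\alpha/b$. Lemma \ref{lem:typical} now gives the last statement. By \cite[Lemma 3.3]{BBGT}, for every $c > 0$ and rational $\alpha \in (0,2]$ there is $d > 0$ such that, for infinitely many $n$, the number $\binom n2 - 1$ has a divisor in $[dn^\alpha, cn^\alpha]$. Taking $c$ small and $b + 1$ to be this divisor gives $r(n,b) = 1$ and a win for Enforcer.
\end{proof}

\section{Proof of Theorem \ref{thm:threats}} \label{sec:strategy}

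We first pass to a variation of the game in which Enforcer has more freedom. Let $q = b+1$ and $N = \binom n2$. Enforcer declares some free edges to be \emph{discarded}, and the other free edges are \emph{active}. Before the game starts, and each time Avoider claims an active edge, he may discard any set of edges, subject to one rule: the number of active edges must then be congruent to $N$ modulo $q$.

On Enforcer's turn the number of free edges is congruent to $N - 1$. Hence the number of free discarded edges is congruent to $-1$, and so it is at least $b$. He can therefore play by claiming discarded edges only. As long as there are active edges Avoider eventually has to claim one, and we ignore all her other moves.

We need two lemmas. The first lets Enforcer discard edges so that every remaining edge is valuable, while obeying the rule up to a bounded error. The second corrects this error.

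\subsection{Two lemmas}

Let $\cA$ be a family of non-empty subsets of a finite set $X$, with repetitions allowed, in which every member has size at most $k$ and a positive weight. Suppose that $\cA$ is partitioned into \emph{groups}. For $\cG \subseteq \cA$, let $w(\cG)$ be its total weight, $d_\cG(y)$ the total weight of its members which contain $y$, and $\cG[W]$ the family of its members contained in $W$.

\begin{lemma} \label{lem:chain}
Let $K = 2^{16}k^3$, $q \in \mathbb N$ and $R \ge K$. At least one of the following holds.
\begin{enumerate}[(a)]
\item There is $W \subseteq X$ with $|W| \le 3Rq$ and $w(\cA[W]) \ge \frac{15}{16} w(\cA)$.
\item There are sets $W_0 \subset \ldots \subset W_q \subset X$ with $|W_0| \ge Rq$, $|W_q| \le |X| - q$ and $1 \le |W_i \setminus W_{i-1}| \le K$, such that for each $i$ there is $\cA^* \subseteq \cA[W_i]$ which contains either none or at least a quarter of the weight of each group, and satisfies
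\begin{equation} \label{eq:loss}
w(\cA) - w(\cA^*) \le Kq \cdot d_{\cA^*}(y) \qquad \text{for every } y \in W_i.
\end{equation}
\end{enumerate}
\end{lemma}

Averaging \eqref{eq:loss} over $y \in W_i$ gives
\begin{equation} \label{eq:loss2}
w(\cA) - w(\cA^*) \le Kkq \cdot w(\cA)/|W_i|.
\end{equation}

\begin{proof}
For $U \subseteq X$, let $\cA\langle U \rangle$ be the union of $\cG[U]$ over all groups $\cG$ with $w(\cG[U]) \ge w(\cG)/2$. Set $d(U,y) = d_{\cA\langle U \rangle}(y)$, $\delta(U) = \min_{y \in U} d(U,y)$, and
$$
g(U) = \sum_{\text{groups } \cG} \max\{0,\ 2w(\cG[U]) - w(\cG)\}.
$$
Both $d(U,y)$ and $g(U)$ are non-decreasing in $U$, and
\begin{equation} \label{eq:g}
g(X) = w(\cA), \qquad g(U) \le w(\cA\langle U \rangle), \qquad g(U) - g(U - y) \le 2 d(U,y).
\end{equation}

Suppose that (a) fails, so in particular $|X| > 3Rq$. Let $B = 2^{11}k^2 q$. Call $U$ \emph{admissible} if $|U| \ge 2Rq$ and $g(X) - g(U) \le 4B\delta(U)$. The set $X$ is admissible. Let $U$ be a minimal admissible set and $\theta = \delta(U)$. From $\theta \le k w(\cA)/|U|$ we get $4B\theta \le w(\cA)/16$, so $w(\cA[U]) \ge g(U) \ge \frac{15}{16}w(\cA)$. As (a) fails, $|U| > 3Rq \ge 2Rq + B$.

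Starting with $U_0 = U$, obtain $U_{i+1}$ from $U_i$ by deleting an element $y$ with $d(U_i, y) = \delta(U_i)$. If $i \in \{1, \ldots, B\}$ were the first index with $\delta(U_i) \ge 2\theta$, then \eqref{eq:g} would give
$$
g(X) - g(U_i) \le 4B\theta + 4i\theta \le 4B\delta(U_i),
$$
contradicting the minimality of $U$. So there is no such index. It follows that $\theta > 0$ and $g(X) - g(U_B) \le 8B\theta$. The members which meet $U \setminus U_B$ thus have total weight at most $8B\theta$. Consequently there is $Y \subseteq U \setminus U_B$ with $|Y| \ge B/2$ and $d(U,y) \le 16k\theta$ for every $y \in Y$.

Now let $\cA' = \cA\langle U \rangle$, with the inherited groups and ground set $U$, and define $d'$ and $g'$ from $\cA'$ as above. Call $W \subseteq U$ \emph{stable} if $d'(W,y) \ge \theta/(4k)$ for every $y \in W$. A union of stable sets is stable. For $S \subseteq Y$, let $W(S)$ be the largest stable subset of $U \setminus S$, and let $D(S) = U \setminus W(S)$. The set $W(S)$ is obtained by deleting $S$ and then repeatedly deleting elements which violate stability. By \eqref{eq:g}, the quantity $\ell(S) = g'(U) - g'(W(S))$ therefore satisfies
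$$
\ell(S) \le 32 k \theta |S| + \theta |D(S)|/(2k).
$$
Every element of $D(S)$ lies in members of $\cA'$ of total weight at least $\theta$, and none of these is contained in $W(S)$. Hence $\theta |D(S)| \le k \ell(S)$. The two inequalities give
\begin{equation} \label{eq:cascade}
|D(S)| \le 64k^2|S| \qquad \text{and} \qquad \ell(S) \le 64 k \theta |S|.
\end{equation}

Let $y_1, \ldots, y_{4q}$ be a uniformly random sequence of distinct elements of $Y$, and $D_s = D(\{y_1, \ldots, y_s\})$. These sets are nested and have size at most $256k^2q \le |Y|/4$. So for some $2q < s \le 4q$ we have $\mathbb E |D_s \setminus D_{s-1}| \le 128k^2$. By Markov's inequality, $|D_s \setminus D_{s-1}| > 512k^2$ with probability at most $1/4$. Also $y_s \in D_{s-1}$ with probability at most $1/4$. By symmetry there is a set $S \subseteq Y$ of size $s$ in which at least $s/2 > q$ elements $z$ satisfy
$$
z \in W(S - z) \qquad \text{and} \qquad |W(S - z) \setminus W(S)| \le 512k^2.
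$$
Take $q$ such elements $z_1, \ldots, z_q$, and set $W_0 = W(S)$ and $W_i = W_{i-1} \cup W(S - z_i)$. These sets are stable, $W_i \cap S = \{z_1, \ldots, z_i\}$, and $|W_0| \ge |U| - 256k^2q \ge Rq$. This gives all the claims about their sizes.

Finally, let $\cA^* = \cA'\langle W_i \rangle$. It contains none or at least a quarter of the weight of each group of $\cA$. By admissibility and \eqref{eq:cascade},
$$
w(\cA) - w(\cA^*) \le 4B\theta + \ell(S) \le 2^{14}k^2 q\theta = Kq \cdot \theta/(4k).
$$
As $W_i$ is stable, \eqref{eq:loss} follows.
\end{proof}

The second lemma provides a clique from which Enforcer can discard single edges on demand, but in which Avoider can make only few moves. It uses the container theorem of Saxton and Thomason \cite[Theorem 2.3]{ST}; see also \cite{BMS}. Taking complements of containers and using Tur\'an's theorem, we get the following. For every $h \ge 3$ there are $\delta, \zeta \in (0,1)$ such that, for sufficiently large $t$, there is a family $\cB$ of at most $\exp(t^{2 - \zeta})$ subsets of $E(K_t)$, each of size at least $\delta t^2$, such that every $K_h$-free subgraph of $K_t$ is disjoint from some member of $\cB$. The potential in the proof is that of \cite{HKS}, with the roles of the players reversed.

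\begin{lemma} \label{lem:reservoir}
For every $h \ge 3$ there are $C_1, \beta > 0$ such that the following holds for every $P \in \mathbb N$ and some $t \le C_1 \sqrt P$. Suppose that all edges of a clique $K_t$ are initially active. Enforcer has a routine for discarding edges of $K_t$, performed at the start and after each move of Avoider in $K_t$, with the following property. Even if up to $P$ further edges are discarded between the routines, as long as Avoider's graph is $K_h$-free the clique has an active edge, and she has made at most $C_1P^{1 - \beta}$ moves in it.
\end{lemma}
\begin{proof}
Let $t$ be the maximum of $\lceil 2\sqrt{P/\delta} \rceil$ and a large constant, and $M = \lfloor \delta t^\zeta/5 \rfloor \ge 1$. A set in $\cB$ has weight $0$ if Avoider has claimed one of its edges while it was active. Otherwise it has weight $(1 + 1/M)^{-i}$, where $i$ is its number of active edges. Let $\Xi$ be the total weight, and $\Xi(y)$ the weight of the sets containing $y$. Discarding $y$ adds $\Xi(y)/M$ to $\Xi$, and multiplies each weight by a factor between $1$ and $1 + 1/M$. The routine discards $M$ edges one at a time, always choosing an active edge with the smallest $\Xi(y)$.

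Suppose that Avoider's next move in $K_t$ after a routine is $y$. The routine added to $\Xi$ at most the value which $\Xi(y)$ has at its end. So at its end the sets not containing $y$ weigh at most as much as all sets did at its start. Her move sets the other weights to $0$. By induction, at the start of each routine $\Xi$ is at most $(1+1/M)^i$ times its initial value, where $i$ is the number of further edges discarded so far. As $P + M \le \delta t^2/2$, at all times we have
$$
\Xi \le \exp(t^{2 - \zeta}) (1 + 1/M)^{P + M - \delta t^2} \le \exp\left(t^{2-\zeta} - \delta t^2/(4M)\right) < 1.
$$
If no active edge were left, a member of $\cB$ disjoint from Avoider's graph would have weight $1$, which is impossible. Finally, each of her moves is preceded by $M$ discarded edges, so she makes at most $t^2/M = O(P^{1 - \zeta/2})$ moves.
\end{proof}

\subsection{The strategy}

We may assume that Avoider never completes a copy of $H$. Let $K$ be as in Lemma \ref{lem:chain}, and let $C_1, \beta$ be given by Lemma \ref{lem:reservoir} for $h = v(H)$. Let $L = 200$, and let $\eta \in (0,1)$ be sufficiently small in terms of $H$. Choose $R_0 = 2^{j_0} \ge K$ such that
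\begin{equation} \label{eq:R0}
\sum_{j \ge j_0} C_1 (K2^j)^{1 - \beta} \cdot Kk2^{1-j} \le 1/32.
\end{equation}
Set $p = 1/(32Kq)$, $\mu_J = n^{v(J)}p^{e(J)}$, and
$$
u = \min_{J \supseteq F} \mu_J, \qquad a = \min_{J \not\supseteq F} \mu_J, \qquad \tau = \frac{\eta u}{32R_0}, \qquad R_1 = \frac{32Kk\mu_F}{\eta\tau}.
$$
Note that $R_1 \ge 32R_0$. We have $\mu_J = \Theta(x_J)$ and $R_1 = \Theta(x_F/x)$, with constants depending only on $H$. For sufficiently large $C$, the assumption \eqref{eq:hyp} therefore gives
\begin{equation} \label{eq:cond}
a \ge 32R_1/\eta, \qquad u/p \ge 32R_1/\eta, \qquad \text{and hence} \qquad \tau \ge 32p.
\end{equation}

\paragraph{The board.}
For each $j \ge j_0$ with $2^j \le n^2/q$, take a clique given by Lemma \ref{lem:reservoir} with $P = K2^j$, and call it \emph{reservoir $j$}. These cliques have at most $4C_1 n\sqrt{K/q} \le n/2$ vertices in total, so we can choose them vertex-disjoint. The clique on the remaining vertices is the \emph{main board}, and $X$ denotes its current set of active edges. Enforcer discards all edges outside the main board and the reservoirs, and performs the routine of Lemma \ref{lem:reservoir} in each reservoir.

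\paragraph{Weights.}
Enforcer maintains a family $\cC$ of copies of $H$, each consisting of active edges and edges of Avoider. Initially $\cC$ contains all copies in the main board. For a set of edges $A$, let $A^\circ = A \cap X$. By our assumption, $A^\circ \ne \emptyset$ for all $A \in \cC$.

The \emph{core} of $A \in \cC$ is the unique copy $S$ of $F$ in $A$, and the copies with the same core form a \emph{group}. A core $S$, and every copy with this core, is \emph{open} if $S^\circ \ne \emptyset$ and \emph{closed} otherwise. Each core has a multiplier $\sigma(S) \in (0,1]$, which equals $1$ while $S$ is open. The weight of a copy $A$ with core $S$ is
$$
w(A) = \sigma(S)\, p^{|A^\circ|}/\mu,
$$
where the constant $\mu = \Theta(\mu_H)$ is chosen so that the total weight $\Phi = w(\cC)$ is initially $1$. We write $d(y)$ for the total weight of the copies $A \in \cC$ with $y \in A^\circ$.

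Following \cite{Nen}, we control the overlaps of copies and the number of cores. For $A, B \in \cC$ with $A^\circ \cap B^\circ \ne \emptyset$, including $A = B$, set
$$
\pi(A,B) = \lambda \cdot L^{|A^\circ| + |B^\circ|}\, w(A) w(B)\, p^{-|A^\circ \cap B^\circ|},
$$
where $\lambda = \eta u/\sigma(S)$ if $A$ and $B$ have the same core $S$, and $\lambda = \eta a$ otherwise. For all other pairs set $\pi(A,B) = 0$. Let $\psi(A) = \sum_B \pi(A,B)$ and $\Psi = \sum_A \psi(A)$. For an open core $S$ with a non-empty group let $\kappa(S) = \eta (Lp)^{|S^\circ|}/\mu_F$, and let $\Omega$ be the sum of these numbers.

Initially $\Omega \le \eta L^k$, as there are at most $n^{v(F)}$ cores. Given $A$ and $J \subseteq A$, there are $O(n^{v(H) - v(J)})$ copies $B$ with $A \cap B = J$. They have the same core as $A$ exactly when $J$ contains this core, so in either case $\lambda \le \eta\mu_J$. They thus contribute $O(\eta w(A))$ to $\psi(A)$. By the choice of $\eta$, we start with $\Psi + \Omega \le 1/16$.

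To \emph{prune} $\cC$ means to repeatedly remove a copy $A$ with $\psi(A) > w(A)$, or an open group of weight less than its $\kappa(S)$, for as long as there is one. Each such removal decreases $\Psi + \Omega$ by at least the weight removed. No removal of copies ever increases $\Psi$ or $\Omega$.

\paragraph{One step.}
The strategy has two phases. We set $R = R_1$ in the first and $R = R_0$ in the second, and there will be no open copies in the second. We also keep a counter $\Gamma$, initially equal to $1$, which records all the weight ever created. In particular, we always have $\Phi \le \Gamma$.

At the start of a step Enforcer prunes $\cC$ and applies Lemma \ref{lem:chain} to the sets $A^\circ$, $A \in \cC$, with their weights and groups. If (a) holds, the current phase ends. Otherwise he obtains $W_0 \subset \ldots \subset W_q$, and we define the \emph{scale} $j \ge j_0$ of the step by $2^jq \le |W_q| < 2^{j+1}q$. He discards all reservoirs of index larger than $j$. The sizes $|W_i|$ span an interval of length at least $q$, with gaps at most $K$. He can therefore choose $i$, discard $X \setminus W_i$, and discard fewer than $K$ edges of reservoir $j$, so that the number of active edges is congruent to $N$ modulo $q$. He then replaces $\cC$ by the family $\cA^*$ from the lemma. Let $\Delta$ be the weight lost in this replacement.

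The size of $W_q$ drops by at least $q$ from one step to the next. Hence the scale never increases and equals $j$ in at most $2^j$ steps, and the reservoirs are used within the limits of Lemma \ref{lem:reservoir}. Since $|W_i| \ge |W_q| - Kq \ge |W_q|/2$ and $|W_i| \ge Rq$, from \eqref{eq:loss2} we get
\begin{equation} \label{eq:Delta}
\Delta \le Kk2^{1-j}\,\Gamma \qquad \text{and} \qquad \Delta \le Kk\,\Gamma/R.
\end{equation}
At this point every copy satisfies $\psi(A) \le w(A)$, and every non-empty open group has weight at least $\kappa(S)/4$.

The step ends when Avoider claims an active edge $y$. If $y$ lies in a reservoir, Enforcer performs the routine there. Otherwise $y \in W_i$, and every core which is closed by this move receives the multiplier
$$
\sigma = \min\{1, \tau\Gamma\}.
$$
The weight of each copy $A$ containing $y$ is then multiplied by a factor $f(A)$, which is $\sigma/p$ if its core has just been closed and $1/p$ otherwise. Let $d$ and $G$ be the old and the new total weight of these copies. We add $G$ to $\Gamma$.

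\paragraph{The effect of a move on the main board.}
We claim that
\begin{equation} \label{eq:move}
d \le G/32, \qquad \Delta \le G/32, \qquad \text{and $\Psi + \Omega$ increases by at most } G/32.
\end{equation}
The first inequality holds because $f(A) \ge \min\{1,\tau\}/p \ge 32$, by \eqref{eq:cond}.

If all the factors equal $1/p$, then \eqref{eq:loss} gives $\Delta \le Kqd = KqpG = G/32$. Otherwise the core $S$ of some non-empty group has just been closed and $\sigma = \tau\Gamma$, so we are in the first phase. Before the move this group had weight at least $\kappa(S)/4 \ge \eta p/\mu_F$. By \eqref{eq:Delta},
$$
G \ge \eta\tau\Gamma/\mu_F = 32Kk\,\Gamma/R_1 \ge 32\Delta.
$$

For the last claim, only the terms $\pi(A,B)$ with $y \in A \cup B$ change. Suppose that $y \in A$. The power of $L$ drops by at least one. Unless the term becomes zero, the rest of it is multiplied by
\begin{itemize}
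\item $f(A)$, if $y \notin B$;
\item $f(A)f(B)p/\sigma = f(A)$, if $A$ and $B$ have the same core and it has just been closed;
\item $f(A)f(B)p \le f(A)$, in the remaining case.
\end{itemize}
As $\pi$ is symmetric, $\Psi$ increases by at most $\frac2L \sum_{A \ni y} f(A)\psi(A) \le 2G/L$. If a core $S \ni y$ remains open, then $\kappa(S)$ is divided by $Lp$, and its new value is at most $4/L$ times the new weight of its group. So $\Omega$ increases by at most $4G/L$. Since $6/L < 1/32$, this proves \eqref{eq:move}.

\paragraph{The total weight.}
Between the two phases we shall remove copies of total weight at most $\Gamma/4$. The difference $\Gamma - \Phi$ consists of this loss and the following ones.
\begin{itemize}
\item The old weights $d$ sum to at most $\Gamma/32$, by \eqref{eq:move}.
\item The losses $\Delta$ in steps which end on the main board sum to at most $\Gamma/32$, by \eqref{eq:move}.
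\item Avoider makes at most $C_1(K2^j)^{1-\beta}$ moves in reservoir $j$, each in a step of scale at least $j$. By \eqref{eq:Delta} and \eqref{eq:R0}, the losses $\Delta$ in steps which end in a reservoir sum to at most $\Gamma/32$.
\item The pruned weight is at most the initial value of $\Psi + \Omega$ plus all its increases. By \eqref{eq:move}, this is at most $\Gamma/16$.
\end{itemize}
Therefore, whenever Lemma \ref{lem:chain} is applied we have
\begin{equation} \label{eq:mass}
\Phi \ge \Gamma/2.
\end{equation}

\paragraph{The end of a phase.}
Since $X$ shrinks in every step, each phase ends. At that point $\cC$ is pruned, and there is $W \subseteq X$ with $|W|p \le R$ such that the copies with $A^\circ \subseteq W$ have total weight at least $15\Phi/16$. Consider $A \in \cC$ with core $S$, and $y \in A^\circ$. If a copy $B$ with core $S$ contains $y$, then $A^\circ \cap B^\circ \supseteq S^\circ \cup \{y\}$. Thus $\psi(A) \le w(A)$ implies
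\begin{equation} \label{eq:degree}
d(y) \le \frac{p}{\eta a} + \frac{\sigma(S)\, p^{|S^\circ \cup \{y\}|}}{\eta u}.
\end{equation}

Consider the end of the first phase. If there are at least $\eta u/(16p)$ threats, then we are done, as this number is at least $\gamma bx$ for some $\gamma = \gamma(H) > 0$. Suppose that there are fewer. If $A$ is open, then either its only active edge is a threat, or it has an active edge $y$ with $|S^\circ \cup \{y\}| \ge 2$. By \eqref{eq:degree} and \eqref{eq:cond}, the open copies with $A^\circ \subseteq W$ have total weight at most
$$
|W| \left( \frac{p}{\eta a} + \frac{p^2}{\eta u} \right) + \frac{\eta u}{16p} \cdot \frac{p}{\eta u} \le \frac{R_1}{\eta}\left( \frac1a + \frac pu \right) + \frac1{16} \le \frac18.
$$
All open copies together thus weigh at most $1/8 + \Phi/16 \le \Gamma/4$. Enforcer removes them from $\cC$ and immediately begins the second phase.

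At the end of the second phase every core is closed, so $\sigma(S) \le \tau\Gamma$. By \eqref{eq:mass}, \eqref{eq:degree} and \eqref{eq:cond},
$$
\frac{15}{32}\,\Gamma \le \sum_{y \in W} d(y) \le R_0 \left( \frac{1}{\eta a} + \frac{\tau\Gamma}{\eta u} \right) \le \frac1{32} + \frac{\Gamma}{32},
$$
which contradicts $\Gamma \ge 1$. Hence, unless Avoider completes a copy of $H$, the first phase ends with the required number of threats. This completes the proof of Theorem \ref{thm:threats}. \qed

\section{Concluding remarks}

The quantities $\Psi$ and $\Omega$ are weighted versions of the two upper bounds maintained in \cite{Nen}, on overlapping pairs of copies and on copies of subgraphs. The powers of $L$ correspond to relaxing these bounds by a constant factor with each new edge. The use of overlaps to control the distribution of copies goes back to R\"odl and Ruci\'nski \cite{RR}. Here the two bounds have separate roles. The first prevents the weight from collecting on a few edges, so that at the end it has to be carried by many threats. The second ensures that Avoider gives away a lot of weight whenever she completes a copy of $F$. The symmetry argument in Lemma \ref{lem:chain} is similar in spirit to the selection of elements of comparable influence in Nenadov's recent work on general Waiter-Client games \cite{Nen2}.

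For complete graphs, Theorem \ref{thm:winner} reduces the order of $f_H^+(n)$ for a given $n$ to a question about divisors of the integers just below $\binom n2$. We do not know whether the bound $n^{\alpha - o(1)}$ holds for every $n$. We also do not determine the exponent of $f_H^+(n)$ for general $H$ when $m(H-e)$ depends on $e$. It would be interesting to know whether the bound \eqref{eq:upper} is always attained for infinitely many $n$, or whether Avoider can profit from choosing which edge of $H$ she claims last.

\end{document}
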